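# Streaming Principal Component Analysis From Adversarially Incomplete Data

Claude

*Autonomous unpublished manuscript*

## Abstract

Streaming algorithms that learn a subspace from incomplete vectors are usually analyzed for an incoherent subspace and entries that are missing uniformly at random. In practice, the missing entries are dictated by occlusions, failed sensors or user choices, and they may even respond to the algorithm's earlier output.

We introduce SHRIKE, a single-pass polynomial-time algorithm that needs neither assumption. The columns may come from any distribution in general position on any $r$-dimensional subspace of $\mathbb R^n$, and an adaptive adversary decides which entries are observed. Among the observed entries of $T$ columns, SHRIKE predicts all but $O(rT+rnL)$ to accuracy $\varepsilon$ before they are revealed, where $L$ is logarithmic in $n$, $1/\varepsilon$ and the condition number. This count is optimal up to the logarithm. A variant stores only $O(nrL)$ numbers, and the method tolerates outliers, noise and changes of the subspace. We also show that SHRIKE converges globally and linearly whenever the pattern repeatedly identifies the subspace, even with just $r+1$ entries per column.

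## 1 Introduction

Principal component analysis (PCA) summarizes a dataset by a low-dimensional subspace. When the data arrive one vector at a time and most of each vector is missing, one would like to learn this subspace in one pass and with little memory. SNIPE [1], GROUSE [2] and PETRELS [3] were designed for this task, and [4] surveys the area. Eftekhari, Ongie, Balzano and Wakin [1] prove that SNIPE converges linearly near an incoherent subspace under uniform sampling. Their analysis leaves out other observation patterns, noise and a changing subspace.

Uniform sampling is often far from the truth. A camera sees each feature of a scene only in a few consecutive frames. A recommender system collects ratings only for the items it displays, and it chooses those items with the very model it is trying to learn. We therefore give control of the pattern to an adversary.

The model is as follows. Let $\mathcal S\subset\mathbb R^n$ be an unknown $r$-dimensional subspace. At time $t$, the adversary chooses a *mask* $\omega_t\subseteq[1:n]$, knowing $\mathcal S$, all earlier columns and the state of the algorithm. A column $x_t\in\mathbb R^n$ is then drawn. Its entries in $\omega_t$ are revealed one at a time, in any order the adversary likes. Before each entry is revealed, the algorithm is told its index and must either *predict* it or *pass*. The other entries are never revealed.

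**Assumption 1 [Columns].** The subspace $\mathcal S$ has a basis $S\in\mathbb R^{n\times r}$ with $\|S\|_F=1$ and $\sigma_r(S)\ge1/\kappa$. Each column is either an arbitrary *outlier* or an *inlier* of the form
$$x_t=\rho_t(Su_t+\zeta_t),\qquad \rho_t\ne0,\quad\|u_t\|_2=1,\quad\|\zeta_t\|_2\le\nu .$$
With $\chi_t$ the indicator of an inlier, there is an integer $c\in[r:n-1]$ such that
$$\mathbb E\left[\chi_tu_tu_t^*\mid\text{past},\omega_t\right]\succeq I_r/c.\tag{1}$$

The main example has independent and identically distributed columns in $\mathcal S$, any $r$ of which are almost surely linearly independent. This is also the hypothesis of [1, Proposition 2]. Assumption 1 then holds with $c=r$, $\nu=0$ and a finite $\kappa$, without any moment condition (Lemma 11). For Gaussian columns, $\kappa^2$ is the trace of the covariance divided by its $r$th eigenvalue. If each column is independently replaced by an outlier with probability $\alpha$, we may take $c=\lceil r/(1-\alpha)\rceil$.

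We have two objectives. The first makes sense for every pattern: predict accurately and pass rarely. The second is to recover $\mathcal S$ whenever the pattern allows it.

Section 2 presents SHRIKE (SHRInKing Ellipsoid), and Section 3 interprets it as a stochastic ellipsoid method. Section 4 contains the guarantees:

- The number of passes is within a logarithmic factor of the degrees of freedom of the data matrix (Theorem 1).
- A variant works in nearly optimal memory (Theorem 2).
- Noise and changes of the subspace are tolerated (Theorem 3).
- The estimate converges globally and linearly under an identifiability condition (Theorem 4), which is necessary for subspaces in general position (Proposition 6).

Section 5 reviews earlier work. The proofs are in Section 6 and the appendices.

The results have limits. SHRIKE takes polynomial time per column but is slower than SNIPE. Theorem 4 may use $\widetilde O(r^3)$ times more columns than necessary, and Theorem 3 amplifies noise by a polynomial factor. We count exact arithmetic operations and report no experiments.

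## 2 SHRIKE

SHRIKE maintains a positive definite matrix $K\in\mathbb R^{n\times n}$, and we always write $\Sigma=K^{-1}$. Subscripts select rows and columns, and objects indexed by a subset of $[1:n]$ are padded with zeros when needed. For $\theta\ge0$, a set $A$ of revealed entries and an index $i$, define
$$\widehat x(i|A)=\Sigma_{iA}(\Sigma_{AA}+\theta I)^{-1}x_A,\qquad V_\theta(i|A)=\Sigma_{ii}-\Sigma_{iA}(\Sigma_{AA}+\theta I)^{-1}\Sigma_{Ai}.$$
These are the ridge prediction of entry $i$ and its variance under the working covariance $\Sigma$.

**Algorithm 1 (SHRIKE).**

*Input:* the integer $c$, thresholds $0<\theta\le1/n$ and $\tau>3\theta$, and sizes $c<m_-\le m_+\le\infty$.

*Body:* Set $K=I_n$. For each column $x$ with mask $\omega$:

1. **Predict.** When entry $i$ follows the entries in $A$, predict $\widehat x(i|A)$ if $V_\theta(i|A)\le\tau$, and pass otherwise. Impute each missing entry by $\widehat x(i|\omega)$.

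2. **Select.** Starting from $J=\emptyset$, repeatedly apply the first rule that fits.
   - If $V_0(j|J\setminus\{j\})<\theta/2$ for some $j\in J$, delete $j$.
   - If $|J|=m_+$, stop and call the column *saturated*.
   - If $V_0(i|J)>2\theta$ for some $i\in\omega\setminus J$, add $i$.
   - Otherwise stop.

3. **Update.** Let $m=|J|$ and $M=(\Sigma_{JJ})^{-1}$. If $m<m_-$, leave $K$ unchanged. Otherwise write the Cholesky factorization as $M=\sum_{l=1}^mw_lw_l^*$. Let $y=x_J$, or any fixed nonzero vector if $x_J=0$. Draw a uniformly random set $\Lambda\subseteq[1:m]$ of size $k=\lceil m/c\rceil$, and set
$$K\leftarrow K+\eta\left(cI_n+\frac mk\sum_{l\in\Lambda}w_lw_l^*-c\,\frac{Myy^*M}{y^*My}\right),\qquad\eta=\frac{m-c}{3mc}.\tag{2}$$

Throughout, $L:=\log(12c^2/\theta)$.

To output a subspace, we run SHRIKE while raising the threshold $\theta$ in phases. Let $D(K,s)=\operatorname{tr}(I+sK)^{-1}$, which is a soft count of the eigenvalues of $K$ below $1/s$.

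**Algorithm 2 (SHRIKE for subspace recovery).**

*Input:* $r$, $\kappa$, parameters $\gamma,\delta,\varepsilon\in(0,1)$, and $m_+\in\{2r,\infty\}$.

*Body:* Set $c=r$, $m_-=r+1$, $K=I_n$ and
$$b=\Big(\frac{5n\kappa}{\gamma\delta\varepsilon}\Big)^{10},\quad H=\lfloor\log_2n\rfloor+1,\quad d_h=\lfloor n/2^h\rfloor,\quad\theta_h=b^{2(h-H)-3}.$$
For $h=1,\dots,H$, while $D(K,b\theta_h)>r+d_h+\frac12$, apply Steps 2 and 3 to the next column with $\theta=\theta_h$.

*Output:* Apply Step 2 with $\omega=[1:n]$ and $\theta=1/b$, which uses no data. Return the span $\widehat{\mathcal S}$ of the columns of $\Sigma$ indexed by $J$.

**Remark 1 [Computational complexity of SHRIKE].** Step 2 makes $O(mL)$ moves by Lemma 7, and each move is a rank-one modification of a Schur complement. With $K$ stored densely, a column therefore costs $O(n^3L)$ flops at worst.

**Remark 2 [Storage requirements of SHRIKE].** Each update adds to $K$ a multiple of the identity and $k+1$ rank-one terms supported on $J$. When $m_+=2c$, these take $O(c)$ numbers, and we may store $K$ as a list of such terms. Conjugate gradients then solves a linear system in $K$ in at most $n$ iterations with $O(n)$ working memory. Nested use of it solves systems in $\Sigma_{AA}+\theta I$. Both algorithms thus run in polynomial time with $O(nc)$ numbers plus $O(c)$ per update.

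## 3 Interpretation of SHRIKE

If $\Sigma=\widehat S\widehat S^*$ for an orthonormal $\widehat S\in\mathbb R^{n\times r}$, then $\widehat x(i|\omega)$ is exactly the imputation rule of SNIPE with ridge parameter $\theta$. The two algorithms differ in what they remember. SNIPE commits to one subspace. SHRIKE keeps an ellipsoid $\{z:z^*Kz\le\Gamma\}$, which stays wide in the directions that the data have not ruled out.

As in the ellipsoid method [5], the analysis shows that the ellipsoid loses volume and keeps its target. Ignore the regularizer $cI_n$ in (2) for now. In coordinates where $K=I$, the step has trace $\eta(m-c)>0$. Hence $\det K$ grows at every update, whatever the data are.

To see why the target is kept, let $y=S_Ju$ and $B=S_J^*MS_J$. The positive term in (2) raises $\operatorname{tr}S^*KS$ by $\eta\operatorname{tr}B$ on average. The negative term lowers it by
$$c\eta\,\frac{u^*B^2u}{u^*Bu}\ \ge\ c\eta\,u^*Bu,$$
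and by (1) the right side has mean at least $\eta\operatorname{tr}B$. Thus $\operatorname{tr}S^*KS$ is a nonnegative supermartingale. This argument uses no property of $J$ or $\mathcal S$, which is why neither random sampling nor incoherence is needed.

The update also has a statistical reading. Averaged over $\Lambda$, it is a mirror descent step, in the log-determinant geometry, on the loss $\log\det\Sigma_{JJ}+c\log(y^*My)$. With $c=m$ this is the loss behind Tyler's scatter estimator [6] and its version for incomplete data [7]. Taking $c<m$ makes the ellipsoid collapse onto $\mathcal S$.

## 4 Performance of SHRIKE

Our main result holds for every pattern and every subspace. It is proved in Section 6.1.

**Theorem 1 [Online completion under any pattern].** *Suppose that Assumption 1 holds with $\nu=0$. Fix $\delta,\varepsilon\in(0,1)$ and run Algorithm 1 with*
$$\theta=\Big(\frac{\delta\varepsilon}{5n\kappa}\Big)^{12},\qquad\tau=3\sqrt{2\theta},\qquad m_-=c+1,\qquad m_+=\infty,$$
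*so that $L=O(\log(n\kappa/\delta\varepsilon))$. For every $T$, the number of passes in the first $T$ columns is at most*
$$3cT+36cnL.\tag{3}$$
*With probability at least $1-\delta$, every prediction on every inlier $x_t$ has error at most $\varepsilon\|x_t\|_2$. More precisely, for all inliers, all $i\in[1:n]$ and all $A\subseteq\omega_t$,*
$$|\widehat x(i|A)-x_t[i]|\le\varepsilon\|x_t\|_2\sqrt{V_\theta(i|A)/\tau}.\tag{4}$$

**Remark 3 [Discussion of Theorem 1].** The bound (3) is deterministic, and (4) attaches a valid error bar to every missing entry.

For $c=r$, the count (3) is optimal up to the logarithm. Let the data matrix be a product of $n\times r$ and $r\times T$ standard Gaussian matrices, revealed in full and in column order. Consider any of the $r(n+T-r)$ entries in the first $r$ rows or columns. Given the appropriate factor and all earlier entries, it is Gaussian, and its variance is chi-squared with at least one degree of freedom. Any algorithm therefore passes on it, or errs by a universal constant, with probability at least $1/2$.

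The same accuracy is available with little memory.

**Theorem 2 [Small memory].** *In the setting of Theorem 1, take $m_-=m_+=2c$ instead. Then SHRIKE stores $O(ncL)$ numbers and takes polynomial time per column. It passes at most $4c$ times in each column, except in at most $24nL$ columns of the entire stream. The bound (4) still holds with probability at least $1-\delta$.*

For $c=r$, the storage is within a factor $O(L)$ of the size of a basis for $\mathcal S$. Our next result, proved in Section 6.2, allows noise and a moving target.

**Theorem 3 [Noise and a changing subspace].** *Suppose that there are no outliers, $|\rho_t|\le1$ and $0<\nu\le1/\sqrt n$. At most $Q$ times, just before choosing a mask, the adversary may replace $S$ by another matrix, with Assumption 1 holding for the current $S$. Run Algorithm 1 with $\theta=\nu^2$, $\tau=6\theta$, $m_-=c+1$ and $m_+=\infty$. Reset $K$ to $I_n$ after any column in which a prediction errs by more than*
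$$14c\nu\sqrt{nL/\delta}.$$
*With probability at least $1-(Q+1)\delta$, there are at most $Q$ such columns, and for every $T$ the first $T$ columns contain at most $L(3cT+36(Q+1)cnL)$ passes.*

The noise may be adversarial, so it also covers a drift of size $\nu$ between changes.

We turn to recovering the subspace. Let $U$ be an orthonormal basis for $\mathcal S$. We measure error by $d(\mathcal S,\widehat{\mathcal S})=\|P_{\widehat{\mathcal S}^\perp}U\|_F$, which is $\sqrt r$ times the metric used in [1].

A unit vector $v\perp\mathcal S$ is *$\gamma$-hidden* from a mask $\omega$ if
$$\sigma_{r+1}\big([U\ \ v]_\omega\big)\le\gamma,$$
that is, if adjoining $v$ to $\mathcal S$ is almost invisible on $\omega$. Given a block of masks and a subspace $\mathcal W\subseteq\mathcal S^\perp$, let $\operatorname{rev}_\gamma(\mathcal W)$ be the number of dimensions of $\mathcal W$ that the block reveals. Formally, it is the least codimension in $\mathcal W$ of a subspace whose unit vectors are $\gamma$-hidden from every mask in the block.

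The block is *$(\beta,\gamma)$-informative* if, given everything before it,
$$\mathbb E\,[\operatorname{rev}_\gamma(\mathcal W)]\ge\beta\dim\mathcal W\qquad\text{for every }\mathcal W\subseteq\mathcal S^\perp .$$
In particular, a fixed block is $(1,\gamma)$-informative exactly when no vector is $\gamma$-hidden from all its masks.

**Theorem 4 [Global linear convergence].** *Suppose that Assumption 1 holds with $c=r$ and $\nu=0$. For any pattern, the probability that Algorithm 2 stops with $d(\mathcal S,\widehat{\mathcal S})>\varepsilon$ is at most $\delta$. Suppose also that the stream splits, at fixed times, into $(\beta,\gamma)$-informative blocks. Then, with probability at least $1-2\delta$, the algorithm stops with $d(\mathcal S,\widehat{\mathcal S})\le\varepsilon$ within*
$$O\left(\frac{\Delta\,(r+\log n)\log n}{\beta}\,\log\frac{n\kappa}{\gamma\delta\varepsilon}\right)$$
*blocks. Here $\Delta=r^2$ if $m_+=\infty$. If $m_+=2r$ and all masks have size at most $\overline m$, then $\Delta=\max(r^2,\overline m)$, and the algorithm stores $O(nr^3\log^2n\,\log b)$ numbers.*

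**Remark 4 [Discussion of Theorem 4].** The proof is in Section 6.3. No initialization is required, and the conditioning parameters $\kappa$ and $\gamma$ appear only inside a logarithm.

Consider a group of $n-r$ masks of size $r+1$, any $j$ of which cover at least $j+r$ rows. Pimentel-Alarcón, Boston and Nowak show that $r+1$ disjoint groups of this kind determine almost every rank-$r$ matrix [8, Corollary 1]. Their proof gives no efficient completion algorithm. For almost every $\mathcal S$, no vector is $0$-hidden from such a group [8, Corollary 2], so by compactness the group is $(1,\gamma)$-informative for some $\gamma>0$. Theorem 4 says that $\widetilde O(r^3)$ groups suffice for a polynomial-time algorithm, with the same $r+1$ entries per column.

Under random sampling, a single column is already an informative block. The next result is proved in Appendix E.

**Proposition 5 [Random masks].** *Given the past, suppose that $\omega$ contains a random set $J_0$ with $\Pr[\sigma_r(U_{J_0})\ge\gamma_0]\ge\pi$. Given also $J_0$, suppose that $\omega$ contains each index with probability at least $p$. Then $\omega$ is $(\pi p,\gamma_0^2/6n)$-informative.*

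**Remark 5 [Discussion of Proposition 5].** In the model of [1], each entry is observed with probability $p$, and the mask is a union of two independent masks of rate at least $p/2$. Let $\mu$ be the coherence of $\mathcal S$. When $p\gtrsim\mu r\log(2r)/n$, the matrix Chernoff bound [9] gives $\gamma_0=\sqrt p/2$ and $\pi=1/2$. Hence $\widetilde O(r^3/p)$ columns suffice, with no warm start.

Now suppose that exactly $r+1$ uniformly random entries are observed. For a uniformly random subspace, $\gamma_0=1/\mathrm{poly}(n)$ and $\pi=1/2$ are valid with high probability, by [10] and Markov's inequality. Then $\beta=1/2n$, and $\widetilde O(nr^3)$ columns and memory suffice. Exact completion needs at least $r(n-r)$ columns here [8].

Finally, a hidden vector rules out linear convergence for every algorithm, as proved in Appendix F.

**Proposition 6 [Necessity].** *Fix masks $\omega_1,\dots,\omega_T$ such that each $U_{\omega_t}$ has full rank and nonzero singular values at least $\gamma_0$. Suppose that some vector is $0$-hidden from all of them. Then there are two Gaussian laws of rank $r$, one of them $N(0,UU^*)$, with the following property. Any estimator of the subspace has error at least $\gamma_0/(9\sqrt T)$ with probability at least $1/3$ under one of the two laws.*

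**Remark 6 [Discussion of Proposition 6].** Let the masks be independent and identically distributed, and let every $U_\omega$ have full rank. Let $\beta_0$ be the largest $\beta$ for which one mask is $(\beta,0)$-informative. Since $\operatorname{rev}_0$ is subadditive over masks, Markov's inequality shows that $1/(2\beta_0)$ or fewer columns leave a hidden vector with probability at least $1/2$.

Conversely, one mask is $(\beta_0,\gamma)$-informative for all small $\gamma$. Otherwise, a convergent subsequence of violating subspaces and of their hidden subspaces would contradict the definition of $\beta_0$. So, for each mask distribution, Theorem 4 with $m_+=\infty$ is within a factor $\widetilde O(r^3)$ of the number of columns that high accuracy requires.

## 5 Related Work

For streaming PCA with missing entries, local linear convergence is known for GROUSE [11, 12] and SNIPE [1], and high-dimensional limits are derived in [13]. The power method of [14] converges globally under uniform sampling, but its error decays only polynomially in the number of columns. Narayanamurthy, Daneshpajooh and Vaswani [15] allow deterministic patterns when the fraction of missing entries is limited. Zhu, Wang and Samworth [16] study a batch relative of SNIPE under heterogeneous missingness. Their geometric convergence needs incoherence, an accurate start and a large enough observed fraction.

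In batch matrix completion, the optimal rate under uniform sampling and incoherence was established recently [17, 18]. In that setting it is sharper than Theorem 4. Other efficient guarantees assume that the pattern is an expander [19] or contains a uniform sample [20]. For general patterns, the closest work is the identifiability theory of [8, 21], on which our notion of a hidden vector is modeled. Worst-case completion is computationally hard [22]. We avoid this hardness through the randomness of the coefficients in (1) alone.

Online matrix prediction [23, 24] allows adversarial patterns and worst-case matrices, but its bounds are polynomial in the inverse accuracy or margin. Hazan, Livni and Mansour [25] learn predictors from low-rank data with arbitrary masks, with a sample size exponential in the inverse conditioning of the masks. These results do not need (1), so they do not follow from ours. The predict-or-pass protocol is that of Li, Littman and Walsh [26]. We know of no earlier efficient algorithm for adversarial masks whose number of passes or mistakes is near the degrees of freedom and logarithmic in the accuracy.

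Several of our ingredients are borrowed. The normalization in (2) and the basis in Assumption 1 go back to Tyler [6] and Forster [27]. For complete data, Hardt and Moitra [28] and Zhang [29] use this normalization to recover a subspace when the inlier fraction exceeds $r/n$. Our update condition $m>c$ mirrors their threshold. Randomized rescaling with a volume argument appears in Dunagan and Vempala [30]. The pairing of trace and determinant is familiar from quasi-Newton methods [31] and log-determinant updates [32]. Step 2 is a local volume maximization in the spirit of [33].

## 6 Theory

This section proves the theorems from three lemmas. Define the *gain* of a column as
$$g=\frac{(m-c)^2}{6mc}$$
if it triggers an update, and as $g=0$ otherwise. At an update we have $m\ge c+1$, so $m/(m-c)\le2c$. It follows that
$$c\eta\le m\eta\le4cg,\qquad1\le m-c\le12c^2g.\tag{5}$$

The first lemma, proved in Appendix B, describes Step 2.

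**Lemma 7 [Selection].** *Suppose that $K\succeq I$. Step 2 stops after at most $m\log_2(1/\theta)$ moves, and $\operatorname{tr}M\le2m/\theta$. If the column is not saturated, then*
$$\|z_\omega-\Sigma_{\omega J}Mz_J\|_2^2\le2n\theta\,z^*Kz\qquad\text{for all }z\in\mathbb R^n,\tag{6}$$
*and the column has at most $m\log(2/\theta)/\log(\tau/3\theta)$ passes.*

The second, proved in Appendix C, is deterministic and makes no assumption on the data.

**Lemma 8 [Volume].** *We have $K\succeq I$ at all times. Consider a stretch of the stream with fixed $\theta$ and no reset, starting from $K_0$, and let $G$ be its total gain. There is a matrix $P\succeq0$ such that*
$$\operatorname{tr}P\le12c^2G/\theta,\qquad G\le\log\det(I+K_0^{-1}P).$$
*Consequently, $G\le2nL$.*

The third, proved in Appendix D, is the only place where (1) is used.

**Lemma 9 [Containment].** *Suppose that Assumption 1 holds, that $K$ starts at $I$, and that the total gain never exceeds a constant $G_*$. With probability at least $1-\delta$, at all times*
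$$\operatorname{tr}S^*KS\le\Gamma:=\frac{1+(4c+8c^2\nu^2/\theta)G_*}{\delta}.$$
*When $\nu=0$, the threshold $\theta$ may change between columns, depending on the past.*

### 6.1 Online Completion (Proof of Theorems 1 and 2)

Note that
$$V_\theta(i|A)=\min_{\operatorname{supp}\phi\subseteq A}\ (e_i-\phi)^*\Sigma(e_i-\phi)+\theta\|\phi\|_2^2,\tag{7}$$
and that $\widehat x(i|A)=\phi^*x$ for the minimizer $\phi$. For an inlier,
$$\widehat x(i|A)-\rho(Su)_i=\rho\left[\phi^*\zeta-(e_i-\phi)^*Su\right].$$
Since $u^*S^*KSu\le\operatorname{tr}S^*KS$, the Cauchy–Schwarz inequality gives
$$|\widehat x(i|A)-\rho(Su)_i|^2\le\rho^2\,V_\theta(i|A)\left(\operatorname{tr}S^*KS+\nu^2/\theta\right).\tag{8}$$

Now let $\nu=0$, so that $|\rho|\le\kappa\|x\|_2$. Lemmas 8 and 9 apply with $G_*=2nL$ and $\Gamma\le9cnL/\delta$. The inequality $\log z\le1.48z^{1/4}$ gives $L\le2.76\sqrt c\,\theta^{-1/4}$. Therefore
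$$\kappa^2\tau\Gamma\le106\,n^3\kappa^2\theta^{1/4}/\delta\le\varepsilon^2.$$
Together with (8), this proves (4) for both theorems.

Since $\tau/3\theta=\sqrt{2/\theta}$, Lemma 7 shows that an unsaturated column has at most $2m$ passes. In Theorem 1 no column is saturated, and every column satisfies
$$m\le\tfrac32c+9cg.\tag{9}$$
This is clear for $m\le c$. For $m>c$ it is equivalent to $m^2-3mc+3c^2\ge0$, which always holds. Summing (9) and using $G\le2nL$ proves (3).

In Theorem 2, the updates occur exactly at the saturated columns, and each has gain $1/12$. There are thus at most $24nL$ of them. Every other column has $m<2c$ and so at most $4c$ passes. Remark 2 gives the claims about storage and time. ∎

### 6.2 Noise and a Changing Subspace (Proof of Theorem 3)

The changes split time into at most $Q+1$ segments. In each segment, consider the first column, if any, at which the algorithm starts afresh from $K=I$. Apply Lemma 9 conditionally from that column until the next reset or the end of the segment, with $G_*=2nL$ and $\Gamma\le25c^2nL/\delta$.

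Except with probability $\delta$, inequality (8) bounds the error of every prediction in this stretch, relative to the observed entry, by
$$\nu\sqrt{6(\Gamma+1)}+\nu\le14c\nu\sqrt{nL/\delta}.$$
No further reset is then triggered in the segment. By a union bound, with probability at least $1-(Q+1)\delta$, the first segment triggers no reset and each later segment triggers at most one.

By Lemma 8, the total gain is then at most $2(Q+1)nL$. By Lemma 7, each column has at most $m\log_2(2/\theta)\le2Lm$ passes. Summing (9) completes the proof. ∎

### 6.3 Global Linear Convergence (Proof of Theorem 4)

Write $b=b_0^{10}$ and $\ell=(2H+3)\log b$. Since $b_0\ge5n\ge10$ and $H\le n$, we have $\ell\le5n\log b\le2.4b_0^2$. Hence
$$24n^3\ell\le b_0^5,\qquad\frac{8n^2\kappa^2}{\delta\,b_0^5}\le\gamma^2\varepsilon^2.\tag{10}$$

Let $G_h$ be the total gain in phase $h$. As $\log(12r^2/\theta_h)\le\ell$, Lemma 8 gives $G_h\le2n\ell$. Apply Lemma 9 with $G_*=2nH\ell$, and note that $UU^*\preceq\kappa^2SS^*$. The event
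$$\mathfrak E:\qquad\operatorname{tr}U^*KU\le\kappa^2b_0^5/\delta\quad\text{at all times}$$
then has probability at least $1-\delta$.

**The output is accurate.** At the end, $d_H=0$ and so $D(K,b^{-2})\le r+\frac12$. Suppose that the final selection had $|J|\ge r+1$. Lemma 7 gives $\Sigma_{JJ}\succeq I/(2nb)$. By interlacing, $K$ has $r+1$ eigenvalues at most $2nb$, so
$$D(K,b^{-2})\ge\frac{r+1}{1+2n/b}>r+\frac12,$$
a contradiction. Thus $|J|\le r$, and the selection is not saturated. Summing (6) over the columns of $U$ shows that, on $\mathfrak E$,
$$d(\mathcal S,\widehat{\mathcal S})^2\le\frac{2n}b\operatorname{tr}U^*KU\le\varepsilon^2.$$
Since $\varepsilon<1$, we also have $\dim\widehat{\mathcal S}=r$.

**Later phases have less volume to lose.** Let $\lambda_i\ge1$ be the eigenvalues of $K$ at the start of phase $h$, and put $s=\theta_h/b$. By (10), the matrix $P$ of Lemma 8 has $\operatorname{tr}P\le24r^2n\ell/\theta_h\le1/s$. Therefore
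$$G_h\le\sum_i\log\Big(1+\frac1{s\lambda_i}\Big)\le\sum_i\frac{2\ell}{1+s\lambda_i}=2\ell\,D(K,s).$$
For the second inequality, bound the logarithm by $\ell$ if $s\lambda_i\le1$ and by $1/(s\lambda_i)$ otherwise.

For $h\ge2$ we have $s=b\theta_{h-1}$, so the previous stopping rule gives $D(K,s)\le r+d_{h-1}+\frac12$. For $h=1$, use $D(K,s)\le n$. In both cases $D(K,s)\le r+2(d_h+1)$. Since $\sum_h1/(d_h+1)\le\sum_h2^h/n\le4$, we obtain
$$\sum_{h=1}^H\frac{G_h}{d_h+1}\le4\ell(2r+H).\tag{11}$$

**Revealed dimensions force gain.** Consider a block that begins in phase $h$, with current matrix $K_0$. Let $\mathcal W$ be the intersection of $\mathcal S^\perp$ with the span of the eigenvectors of $K_0$ whose eigenvalues are at most $2n/(b\theta_h)$. The other eigenvalues contribute less than $\frac12$ to $D(K_0,b\theta_h)$. Since the phase has not ended, $\dim\mathcal W\ge d_h+1$.

We claim that, on $\mathfrak E$ and if no phase ends during the block,
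$$\operatorname{rev}_\gamma(\mathcal W)\le36\Delta\sum_{t\in\text{block}}g_t.\tag{12}$$
To prove this, impose the following linear conditions on $v\in\mathcal W$ for each column $t$ of the block.

1. If the column is unsaturated, require $v_J$ to lie in a fixed subspace of dimension $\min(m,r)$ that contains the range of $U_J$. This is $j_t:=\max(m-r,0)$ conditions.
2. If it is saturated, require $v_\omega$ to lie in a fixed $r$-dimensional subspace that contains the range of $U_\omega$. This is $j_t:=|\omega|-r$ conditions.
3. If it triggers an update, also require $v\perp w_l$ for all $l\in\Lambda$. This is $k\le2j_t$ conditions.

In the first case, $j_t\le12r^2g_t$ by (5). In the second, $g_t=1/12$ and $j_t\le12\overline mg_t$. The total number of conditions is therefore at most the right side of (12).

Let $v$ be a unit vector that meets all the conditions. By the third condition, (2), (5) and (10), throughout the block
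$$v^*Kv\le v^*K_0v+4rG_h\le\frac{2n}{b\theta_h}+b_0^5.$$
For a saturated column, $[U\ v]_\omega$ has rank at most $r$. For an unsaturated column, $\Sigma_{\omega J}M[U\ v]_J$ has rank at most $r$. Then (6), the bound $\theta_h\le1/b$ and (10) give
$$\sigma_{r+1}([U\ v]_\omega)^2\le2n\theta_h\left(\operatorname{tr}U^*KU+v^*Kv\right)\le\frac{4n^2}b+\frac{4n\kappa^2}{\delta b_0^5}\le\gamma^2.$$
Thus $v$ is $\gamma$-hidden from the whole block, which proves (12).

**Counting blocks.** For block $i$, set $\xi_i=\operatorname{rev}_\gamma(\mathcal W)/\dim\mathcal W\in[0,1]$, or $\xi_i=1$ if the algorithm has already stopped. The subspace $\mathcal W$ is determined before the block begins, so $\mathbb E[\xi_i\mid\text{past}]\ge\beta$. By convexity,
$$\mathbb E[e^{-\xi_i}\mid\text{past}]\le1-(1-e^{-1})\beta\le e^{-\beta/2}.$$

Suppose that $\mathfrak E$ holds and that the algorithm is still running after $N$ blocks. At most $H$ blocks contain the end of a phase. Applying (12) and (11) to the others gives
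$$\sum_{i\le N}\xi_i\le R:=H+144\Delta\ell(2r+H).$$
By Markov's inequality, this has probability at most $e^{R-\beta N/2}$. Since $R\ge\log(1/\delta)$, the probability is at most $\delta$ once $N\ge4R/\beta$, which is the stated bound.

Finally, (5) shows that there are at most $12r^2\sum_hG_h\le24r^2nH\ell$ updates. Remark 2 then gives the storage bound for $m_+=2r$. ∎

## Appendix A: Toolbox

We use two known results. A proof of the second is included for completeness.

**Lemma 10 [Ville's inequality].** *If $(Z_t)$ is a nonnegative supermartingale with constant $Z_0>0$, then $\Pr[\sup_tZ_t>Z_0/\delta]\le\delta$.*

**Lemma 11 [Tyler–Forster position].** *Let $q\in\mathbb R^r$ be a random vector that lies in each proper subspace with probability zero. There is an invertible $F$ such that $u=Fq/\|Fq\|_2$ satisfies $\mathbb E[uu^*]=I_r/r$.*

*Proof.* We may assume that $\|q\|_2=1$. Consider the continuous function $f(F)=\mathbb E\log\|Fq\|_2$ on matrices of determinant one. Put $\alpha=1/2r$. By compactness of the sphere, there is $s\in(0,1)$ with $\Pr[|v^*q|<s]\le\alpha$ for every unit vector $v$.

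We always have $\|Fq\|_2\ge\sigma_r(F)$, and we have $\|Fq\|_2\ge s\sigma_1(F)$ with probability at least $1-\alpha$. Since $\sigma_r(F)\ge\sigma_1(F)^{1-r}$,
$$f(F)\ge(1-\alpha)\log\sigma_1(F)+\alpha\log\sigma_r(F)+\log s\ge\tfrac12\log\sigma_1(F)+\log s.$$
So $f$ has a minimizer $F$. Differentiating along $e^{tZ}F$ shows that $\mathbb E[u^*Zu]=0$ for every symmetric traceless $Z$, which proves the claim. ∎

If $r$ independent copies of $q$ almost surely form a basis, the hypothesis of Lemma 11 holds. Columns $x_t=Uq_t$ then satisfy Assumption 1 with $S=UF^{-1}/\|F^{-1}\|_F$ and $c=r$.

## Appendix B: Proof of Lemma 7

Let $f(J)=\det(\Sigma_{JJ}/\theta)$, with $f(\emptyset)=1$. Adding $i$ multiplies $f$ by $V_0(i|J)/\theta$, and deleting $j$ multiplies it by $\theta/V_0(j|J\setminus\{j\})$. Every move therefore at least doubles $f$. Since $\Sigma\preceq I$, we have $f(J)\le\theta^{-|J|}$, which bounds the number of moves. At termination no deletion applies, so $M_{jj}=1/V_0(j|J\setminus\{j\})\le2/\theta$ for all $j\in J$.

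Suppose that the column is not saturated. Then $V_0(i|J)\le2\theta$ for every $i\in\omega$. Entry $i$ of $z_\omega-\Sigma_{\omega J}Mz_J$ equals $a_i^*z$, where $a_i=e_i-M\Sigma_{Ji}$ satisfies $a_i^*\Sigma a_i=V_0(i|J)$. Hence $(a_i^*z)^2\le2\theta\,z^*Kz$, and (6) follows.

Let $A=\{i_1,\dots,i_a\}$ list the passes in order. By (7), $V_\theta(i|\cdot)$ can only increase when the conditioning set shrinks. Thus $V_\theta(i_l|\{i_1,\dots,i_{l-1}\})>\tau$ for each $l$, and the Cholesky factorization of $\Sigma_{AA}+\theta I$ gives
$$\det(I+\Sigma_{AA}/\theta)\ge(\tau/\theta)^a.$$

On the other hand, write $\Sigma_{AA}=X+Y$ with $X=\Sigma_{AJ}M\Sigma_{JA}$. Then $0\preceq X\preceq I$, the rank of $X$ is at most $m$, and $Y\succeq0$ has diagonal entries at most $2\theta$. By Hadamard's inequality,
$$\det(I+\Sigma_{AA}/\theta)\le\det(I+Y/\theta)\,(1+1/\theta)^m\le3^a(2/\theta)^m.$$
Comparing the two bounds gives $a\log(\tau/3\theta)\le m\log(2/\theta)$. ∎

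## Appendix C: Proof of Lemma 8

Consider an update from $K\succeq I$ to $K'$. The vectors $\Sigma^{1/2}w_l$ are orthonormal, and $z=\Sigma^{1/2}My/\sqrt{y^*My}$ is a unit vector. With $\alpha=\eta m/k$, we therefore have
$$\Sigma^{1/2}(K'-c\eta I)\Sigma^{1/2}=I+\alpha\Pi-c\eta\,zz^*,$$
where $\Pi$ is an orthogonal projection of rank $k$. Since $c\eta\le1/3$, it follows that $K'\succeq(1-c\eta)K+c\eta I\succeq I$.

The matrix determinant lemma gives
$$\frac{\det K'}{\det K}\ge(1+\alpha)^k\left(1-c\eta\,z^*(I+\alpha\Pi)^{-1}z\right)\ge(1+\alpha)^k(1-c\eta).$$
Use $\log(1+\alpha)\ge\alpha-\alpha^2/2$, $\log(1-c\eta)\ge-c\eta-c^2\eta^2$ and $m/k\le c\le m$ to obtain
$$\log\frac{\det K'}{\det K}\ge\eta(m-c)-\tfrac32\eta^2mc=g.$$

By Lemma 7, (5) and $n\le1/\theta$, the two positive terms in (2) have total trace at most
$$c\eta n+c\eta\operatorname{tr}M\le m\eta\,(n+2c/\theta)\le12c^2g/\theta.$$
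Let $P$ be the sum of these terms over the stretch. The final matrix is at most $K_0+P$, and its determinant is at least $e^G\det K_0$. This proves the two displayed inequalities of the lemma.

Since $K_0\succeq I$, concavity of the logarithm gives $G\le n\log(1+\operatorname{tr}P/n)$. With $s=G/n$ and $a=12c^2/\theta$, this reads $e^s\le1+as$. If $s>2\log a$, then $s>4$ and
$$e^s>ae^{s/2}\ge a(1+s/2+s^2/8)\ge a(1+s),$$
a contradiction. Hence $G\le2n\log a=2nL$. ∎

## Appendix D: Proof of Lemma 9

Condition on the past and on the current mask. This fixes $K$, $J$, $M$, $\eta$ and $g$. Suppose that an update occurs, and write $\Phi=\operatorname{tr}S^*KS$ and $B=S_J^*MS_J$. Since $\frac mk\sum_{l\in\Lambda}w_lw_l^*$ has mean $M$ and $\|S\|_F=1$, the expected change in $\Phi$ is
$$c\eta+\eta\operatorname{tr}B-c\eta\,\mathbb E\,\frac{\|S_J^*My\|_2^2}{y^*My}.\tag{13}$$

The ratio in (13) is always nonnegative. For an inlier with $x_J\neq0$, put $z=S_Ju$ and use the inner product $\langle\cdot,\cdot\rangle_M$ defined by $M$. Since $u$ is a unit vector and $z+\zeta_J$ is a multiple of $y$,
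$$\frac{\|S_J^*My\|_2^2}{y^*My}\ge\frac{\langle z,y\rangle_M^2}{\|y\|_M^2}=\|z\|_M^2-\min_{s\in\mathbb R}\|z-sy\|_M^2\ge u^*Bu-\zeta_J^*M\zeta_J.$$
If $x_J=0$, then $z=-\zeta_J$ and the last expression vanishes, so the bound still holds. By (1), the expectation in (13) is therefore at least $\operatorname{tr}B/c-\nu^2\operatorname{tr}M$.

By Lemma 7 and (5), the expected change in $\Phi$ is at most
$$c\eta+2cm\eta\,\nu^2/\theta\le Cg,\qquad C:=4c+8c^2\nu^2/\theta.$$
Let $G_t$ be the gain accumulated up to time $t$. Then $\Phi_t+C(G_*-G_t)$ is a nonnegative supermartingale that dominates $\Phi_t$ and starts at $1+CG_*$. Lemma 10 completes the proof. When $\nu=0$, the constant $C$ does not involve $\theta$, so the threshold may vary. ∎

## Appendix E: Proof of Proposition 5

Let $W\in\mathbb R^{n\times d}$ be an orthonormal basis for $\mathcal W\subseteq\mathcal S^\perp$. Condition on a set $J_0$ with $\sigma_r(U_{J_0})\ge\gamma_0$, and note that $\gamma_0\le1$. Put
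$$X=W-UU_{J_0}^\dagger W_{J_0}.$$
Since $W^*X=I$, we have $\sigma_d(X)\ge1$.

Choose a set $Z$ of $d$ rows that maximizes $|\det X_Z|$. By Cramer's rule, $X=CX_Z$ for a matrix $C$ with entries in $[-1,1]$. Hence $\sigma_d(X_Z)\ge1/n$. The set $Z'=Z\cap\omega$ has conditional expected size at least $pd$. It remains to show that $\operatorname{rev}_\gamma(\mathcal W)\ge|Z'|$ for $\gamma=\gamma_0^2/6n$.

Any subspace of $\mathcal W$ of codimension less than $|Z'|$ contains a unit vector $v=Wz$ with $z$ in the row space of $X_{Z'}$. For this vector, $\|X_{Z'}z\|_2\ge1/n$. Take a unit vector $(a,t)\in\mathbb R^r\times\mathbb R$, let $s=\|(Ua+tv)_\omega\|_2$, and write
$$Ua+tv=Ua'+tXz,\qquad a'=a+tU_{J_0}^\dagger v_{J_0}.$$
The two terms $Ua'$ and $tXz$ are orthogonal on $J_0$, so $\|a'\|_2\le s/\gamma_0$. On $Z'$ we get $|t|/n\le s+\|a'\|_2\le2s/\gamma_0$. It follows that $\|a\|_2\le\|a'\|_2+|t|/\gamma_0\le3ns/\gamma_0^2$, and therefore
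$$1\le\|a\|_2+|t|\le5ns/\gamma_0^2.$$
Thus $\sigma_{r+1}([U\ v]_\omega)\ge\gamma_0^2/5n>\gamma$, and $v$ is not $\gamma$-hidden. ∎

## Appendix F: Proof of Proposition 6

Let $v$ be the hidden vector. For each $t$, the full rank of $U_{\omega_t}$ implies that $v_{\omega_t}=U_{\omega_t}\phi_t$ for some $\phi_t$ with $\|\phi_t\|_2\le1/\gamma_0$. Set
$$s=\frac{\gamma_0}{4\sqrt T},\qquad U'=U+sve_1^*.$$
Compare the laws $x_t=Uq_t$ and $x_t=U'q_t$, with standard Gaussian $q_t$.

We have $U'_{\omega_t}=U_{\omega_t}(I+s\phi_te_1^*)$. By data processing, the Kullback–Leibler divergence between the two laws of the $t$th observation is at most that of $(I+s\phi_te_1^*)q_t$ from $q_t$. This equals
$$s\phi_t[1]+\tfrac12s^2\|\phi_t\|_2^2-\log(1+s\phi_t[1])\le\frac{3s^2}{2\gamma_0^2}.$$
The total divergence is at most $3/32$. By Pinsker's inequality, the total variation distance is below $1/4$.

The spans of $U$ and $U'$ are at distance $s/\sqrt{1+s^2}>2\gamma_0/(9\sqrt T)$. An estimator with error below $\gamma_0/(9\sqrt T)$ would therefore tell the two laws apart. Every such test fails with probability at least $3/8$ under one of them. ∎
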